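\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[An integral identity for the HCF on surfaces]{An integral identity for the Hermitian curvature flow on locally homogeneous surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Pediconi and Pujia on the Hermitian curvature flow of locally homogeneous non-K\"ahler metrics on compact complex surfaces. Finite time singularities occur exactly on Hopf surfaces, and normalized immortal solutions converge to a point, a curve or a circle. The analysis of eight systems of ODEs is replaced by one integral identity, obtained by completing a square in the torsion.
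\end{abstract}

\maketitle

\section{Introduction}

In \cite{ST2} Streets and Tian extended the K\"ahler-Ricci flow to arbitrary Hermitian metrics by means of the \emph{Hermitian curvature flow} (HCF)
\begin{equation}\label{HCF}
\partial_t g(t)=-K(g(t)),\qquad K:=S-Q,\qquad g(0)=g_0 .
\end{equation}
Here $S$ is the second Chern-Ricci curvature and $Q$ is a specific quadratic expression in the torsion, recalled in Section \ref{prel}. Pediconi and Pujia \cite{PP} determined the behavior of its locally homogeneous solutions on compact complex surfaces. We give a new proof of their two main theorems. The first one locates the singularities.

\begin{thmint}[\cite{PP}]\label{thmA}
Let $g(t)$, $t\in[0,T_*)$, be the maximal solution to the HCF starting from a locally homogeneous non-K\"ahler metric on a compact complex surface $X$. Then $T_*<\infty$ if and only if $X$ is a Hopf surface. In that case the solution collapses, that is, ${\rm Vol}(X,g(t))\to0$ as $t\to T_*$.
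\end{thmint}

Hopf surfaces carry no K\"ahler metrics, so this covers all their locally homogeneous solutions. The second theorem describes the immortal solutions.

\begin{thmint}[\cite{PP}]\label{thmB}
In the setting of Theorem \ref{thmA}, as $t\to\infty$ the spaces $\big(X,(1+t)^{-1}g(t)\big)$ converge in the Gromov-Hausdorff topology to
\begin{enumerate}[i)]
\item a point, if $X$ is a torus, a hyperelliptic surface or a Kodaira surface;
\item the base curve $(C,g_{\rm KE})$, with $\Ric(g_{\rm KE})=-g_{\rm KE}$, if $X$ is a non-K\"ahler properly elliptic surface;
\item a circle, if $X$ is an Inoue surface.
\end{enumerate}
\end{thmint}

In (ii), $g_{\rm KE}$ is an orbifold metric when there are multiple fibers.

The proof in \cite{PP} follows the scheme used by Boling \cite{Bol} for the pluriclosed flow. The tensor $K$ is computed from the structure constants of each model geometry with computer algebra, and the eight resulting systems of ODEs are studied separately.

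Here we pair the evolving form $\omega(t)$ with a fixed pluriclosed metric $\sigma$ instead. Define the $(1,0)$-form $\tau_\sigma$ by $\partial\sigma=\tau_\sigma\wedge\sigma$, and define $\tau_\omega$ likewise. One integration by parts gives
\[
\frac{d}{dt}\int_X\omega\wedge\sigma=F(\sigma)-\int_X\ii(\tau_\omega-\tau_\sigma)\wedge\overline{(\tau_\omega-\tau_\sigma)}\wedge\sigma ,
\]
where the number $F(\sigma)$ does not depend on the solution. Dropping the last integral bounds $\omega(t)$ from above. The choice $\sigma=\omega(t)$ makes that integral vanish and yields the matching bounds from below. No structure constants are needed, and the flow is never written in components.

We take from the literature the short-time existence and uniqueness for \eqref{HCF}, and Wall's list of locally homogeneous surfaces with their classical descriptions. These are also the starting point of \cite{PP}, none of whose results is used. Several other ingredients are known, although we prove what we need. The formula for $S$ in Proposition \ref{propK} underlies the pluriclosed flow \cite{ST} (see also \cite{IP} and \cite[Thm.~3.1]{Yang}). Our test metrics are modelled on those of Vaisman \cite{Vai}. Tosatti and Weinkove \cite{TW} use pairings with pluriclosed metrics for the Chern-Ricci flow, and the form $\beta$ below and the mechanism of collapse to a curve or a circle also appear in their work. The new point is the identity above and its use as a two-sided estimate.

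Section \ref{prel} fixes the notation and collects the background. In Section \ref{tensor} we compute $K$ on a pluriclosed surface, derive the identity and construct the test metrics. Section \ref{main} contains the proofs of Theorem \ref{thmA} and Theorem \ref{thmB}.

\section{Preliminaries}\label{prel}

\subsection{The HCF tensor}

Throughout, $X$ is a compact connected complex surface. We identify a Hermitian tensor $a_{i\bar j}$ with the real $(1,1)$-form $\ii a_{i\bar j}\,dz^i\wedge d\bar z^j$, so that $g$ corresponds to $\omega$. A metric is \emph{pluriclosed} if $\partial\db\omega=0$. In holomorphic coordinates the Chern connection, its torsion and its curvature are
\[
\Gamma_{ki}^p=g^{\bar qp}\partial_kg_{i\bar q},\qquad
T_{ki\bar j}=\partial_kg_{i\bar j}-\partial_ig_{k\bar j},\qquad
\Omega_{k\bar\ell i\bar j}=-g_{p\bar j}\,\partial_{\bar\ell}\Gamma_{ki}^p .
\]
The two Chern-Ricci curvatures are
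\[
\rho_{i\bar j}=g^{\bar\ell k}\Omega_{i\bar jk\bar\ell}=-\partial_i\partial_{\bar j}\log\det g,\qquad
S_{i\bar j}=g^{\bar\ell k}\Omega_{k\bar\ell i\bar j}.
\]
The tensor in \eqref{HCF} is $Q=\frac12Q^1-\frac14Q^2-\frac12Q^3+Q^4$ where, in a unitary frame and summing over $k$ and $m$,
\begin{align*}
Q^1_{i\bar j}&=T_{ik\bar m}\overline{T_{jk\bar m}},&
Q^2_{i\bar j}&=T_{km\bar j}\overline{T_{km\bar i}},\\
Q^3_{i\bar j}&=T_{ik\bar k}\overline{T_{jm\bar m}},&
Q^4_{i\bar j}&=\tfrac12\big(T_{mk\bar k}\overline{T_{mj\bar i}}+\overline{T_{mk\bar k}}\,T_{mi\bar j}\big).
\end{align*}
By \cite{ST2}, equation \eqref{HCF} has a unique maximal solution.

For real $(1,1)$-forms $\alpha,\alpha'$ and a $(1,0)$-form $\xi$ we write
\[
\alpha\cdot\alpha':=\int_X\alpha\wedge\alpha',\qquad P(\xi):=\ii\xi\wedge\bar\xi\ \geq0 .
\]
If $\alpha,\alpha'\geq0$, then $\alpha\wedge\alpha'\geq0$. If moreover $\alpha\cdot\alpha'=0$ and $\alpha'$ has rank one everywhere, then $\alpha$ is a function times $\alpha'$.

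\subsection{Invariant forms}\label{inv}

Let $g_0$ be \emph{locally homogeneous}, meaning that its local holomorphic isometries act transitively on $X$. We call a smooth form \emph{invariant} if all these maps preserve it. An invariant form is determined by its value at one point. Hence invariant functions are constant, the space $W$ of invariant real $(1,1)$-forms is finite dimensional, and
\begin{equation}\label{sign}
\text{an invariant real $4$-form has everywhere the sign of its integral,}
\end{equation}
because it is a constant multiple of $\omega_0^2$. Applying \eqref{sign} to $\ii\partial\db\omega$ shows that every invariant metric $\omega$ is pluriclosed. Also, for each Hermitian metric $\sigma$ on $X$, invariant or not, there is a constant $L_\sigma$ such that
\begin{equation}\label{trace}
\alpha\leq(\tr_{\omega_0}\alpha)\,\omega_0=\frac{2\,\alpha\cdot\omega_0}{\omega_0\cdot\omega_0}\,\omega_0\leq L_\sigma\,(\alpha\cdot\sigma)\,\omega_0
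\qquad\text{for all }\alpha\in W,\ \alpha\geq0 .
\end{equation}

By naturality, $K$ maps the open cone $W_+\subset W$ of invariant metrics smoothly into $W$. By uniqueness, the HCF starting from $g_0$ is therefore the maximal integral curve of $-K$ in $W_+$.

\subsection{Locally homogeneous surfaces}\label{surfaces}

The following list comes from Wall's classification of complex model geometries \cite{Wall,Wall2} (see also \cite[Sec.~2.2]{Bol} and \cite[Sec.~3]{TW2}). For the covers, which are all unramified, see \cite[Ch.~V]{BHPV}, \cite[Sec.~8]{TW} and \cite[Sec.~7]{CS}.

\begin{theorem}\label{Wall}
A compact complex surface carrying a locally homogeneous non-K\"ahler metric is one of the following:
\begin{enumerate}[a)]
\item a torus or a hyperelliptic surface, finitely covered by a torus;
\item a Kodaira surface or a minimal non-K\"ahler properly elliptic surface, finitely covered by a holomorphic principal elliptic bundle over a curve of genus $1$ or of genus at least $2$, respectively;
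\item a Hopf surface, finitely covered by the quotient of $\C^2\setminus\{0\}$ by $(z,w)\mapsto(az,bw)$, where $0<|a|=|b|<1$;
\item an Inoue surface.
\end{enumerate}
\end{theorem}

We call a surface \emph{standard} if it is one of the covers in (a)--(c) or an Inoue surface.

Let $\HH$ be the upper half plane, with the metric $g_\HH=|dz|^2/(\im z)^2$ of curvature $-1$. The properly elliptic surfaces in (b) and the Inoue surfaces are quotients $\Gamma\backslash(\HH\times\C)$, where $\Gamma$ acts on the first coordinate $z$ through a group $\Gamma_0$ of isometries of $g_\HH$ (see \cite{Ino} and \cite[Sec.~5--8]{TW}). More precisely:
\begin{itemize}
\item In the properly elliptic case $\Gamma_0$ is discrete, $z$ induces the elliptic fibration onto $C=\Gamma_0\backslash\HH$, and $g_\HH$ induces $g_{\rm KE}$.
\item In the Inoue case $\Gamma_0$ is generated by a dilation $z\mapsto\lambda z$, with $\lambda>1$, and by some non-zero real translations. The group $\Gamma$ preserves the volume form $(\im z)^{-m}dV_{\rm eucl}$, where $m=1$ for type $S^0$ and $m=2$ for types $S^\pm$.
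\end{itemize}

\subsection{Gromov-Hausdorff convergence}

A semipositive symmetric $2$-tensor $g_\infty$ on $X$ defines a pseudo-distance $d_\infty$, the infimum of the $g_\infty$-lengths of piecewise smooth paths. Let $X/d_\infty$ be the metric space obtained by identifying points at distance zero. We need the following standard fact (cf.\ \cite[Sec.~7.4]{BBI}).

\begin{lemma}\label{GH}
If the Riemannian metrics $g_t\geq g_\infty$ converge uniformly to $g_\infty$ as $t\to\infty$, then $(X,g_t)\to X/d_\infty$ in the Gromov-Hausdorff topology.
\end{lemma}

\begin{proof}
The distances satisfy $d_t\geq d_\infty$. The length of each fixed path converges, so $\limsup d_t\leq d_\infty$. Thus $d_t\to d_\infty$ pointwise. For large $t$ the $d_t$ are uniformly Lipschitz with respect to a fixed metric, so the convergence is uniform. Hence the distortion of the surjection $(X,d_t)\to X/d_\infty$ tends to zero.
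\end{proof}

\section{HCF tensor on pluriclosed surfaces}\label{tensor}

\subsection{The integral identity}

On a Hermitian surface, wedging with $\omega$ is an isomorphism from $(1,0)$-forms to $(2,1)$-forms. So there is a unique $(1,0)$-form $\tau=\tau_\omega$ with $\partial\omega=\tau\wedge\omega$.

\begin{prop}\label{propK}
If $\omega$ is a pluriclosed metric on a complex surface, then
\[
K(\omega)=\rho(\omega)+\ii(\partial\bar\tau-\db\tau)+P(\tau).
\]
\end{prop}

\begin{proof}
The definition of $\tau$ reads $T_{ki\bar j}=\tau_kg_{i\bar j}-\tau_ig_{k\bar j}$. Put $|\tau|^2=g^{\bar\ell k}\tau_k\overline{\tau_\ell}$. Substitution gives
\[
Q^1=|\tau|^2\omega,\qquad Q^3=P(\tau),\qquad \tfrac12Q^2=Q^4=|\tau|^2\omega-P(\tau),
\]
and so $Q=|\tau|^2\omega-P(\tau)$.

Since $\Gamma_{ki}^p-\Gamma_{ik}^p=\tau_k\delta_i^p-\tau_i\delta_k^p$, we have
\begin{align*}
\Omega_{k\bar\ell i\bar j}-\Omega_{i\bar\ell k\bar j}&=g_{k\bar j}\,\partial_{\bar\ell}\tau_i-g_{i\bar j}\,\partial_{\bar\ell}\tau_k,\\
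\Omega_{i\bar\ell k\bar j}-\Omega_{i\bar jk\bar\ell}&=g_{k\bar\ell}\,\partial_i\overline{\tau_j}-g_{k\bar j}\,\partial_i\overline{\tau_\ell},
\end{align*}
where the second line follows from the first by conjugation. Adding them and contracting with $g^{\bar\ell k}$, we get
\[
S_{i\bar j}-\rho_{i\bar j}=\partial_{\bar j}\tau_i+\partial_i\overline{\tau_j}-(g^{\bar\ell k}\partial_{\bar\ell}\tau_k)\,g_{i\bar j}.
\]
Finally, $0=\db\partial\omega=(\db\tau-\tau\wedge\bar\tau)\wedge\omega$ says that $g^{\bar\ell k}\partial_{\bar\ell}\tau_k=-|\tau|^2$. Hence $S=\rho+\ii(\partial\bar\tau-\db\tau)+|\tau|^2\omega$, and subtracting $Q$ gives the formula.
\end{proof}

\begin{cor}\label{square}
Let $\omega$ be a pluriclosed metric on $X$. Let $\sigma$ be a real $(1,1)$-form such that $\partial\sigma=\xi\wedge\sigma$ for some $(1,0)$-form $\xi$. Then
\[
-K(\omega)\cdot\sigma=\big(P(\xi)-\rho(\omega)\big)\cdot\sigma-P(\tau_\omega-\xi)\cdot\sigma .
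\]
\end{cor}

\begin{proof}
By Stokes' theorem, $\int_X\partial\bar\tau\wedge\sigma=\int_X\bar\tau\wedge\partial\sigma=-\int_X\xi\wedge\bar\tau\wedge\sigma$. This equation, its conjugate and Proposition \ref{propK} give
\[
(\rho-K)\cdot\sigma=\int_X\ii(\xi\wedge\bar\tau+\tau\wedge\bar\xi-\tau\wedge\bar\tau)\wedge\sigma=\big(P(\xi)-P(\tau-\xi)\big)\cdot\sigma .\qedhere
\]
\end{proof}

\subsection{Test metrics}\label{test}

The Ricci form of a volume form $\mu$ is locally $\Ric(\mu)=-\ii\partial\db\log(\mu/dV_{\rm eucl})$. Every standard surface carries a closed form $\beta\geq0$ of rank one and a volume form $\mu$ such that
\[
\Ric(\mu)=\kappa\beta\qquad\text{for a constant }\kappa .
\]
Except in the Inoue case, it also carries a $(1,0)$-form $\eta$ such that $\eta\wedge\beta$ vanishes nowhere and $d\eta=f\beta$ for some function $f$. These data are as follows.

\begin{enumerate}[a)]
\item \emph{Tori.} Take $\beta=P(dz)$, $\eta=dw$ and $\mu=dV_{\rm eucl}$. Then $\kappa=0$.
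\item \emph{Principal elliptic bundles.} Let $\beta$ be the pull-back of the area form of a conformal metric of constant curvature $\kappa$ on the base, with $\kappa=0$ in genus $1$ and $\kappa=-1$ in higher genus. Each local trivialization has a flat fiber coordinate $w$. Glue the forms $dw$ by a partition of unity on the base to obtain $\eta$. Locally $\eta=dw+\varphi(z)\,dz$ with $\varphi$ smooth, so $d\eta=f\beta$. Take $\mu=\beta\wedge P(\eta)=\beta\wedge P(dw)$.
\item \emph{Hopf surfaces.} With $r^2=|z|^2+|w|^2$, take $\beta=\ii\partial\db\log r^2$, $\eta=\partial\log r^2$ and $\mu=r^{-4}dV_{\rm eucl}$. Then $\kappa=2$.
\item \emph{Inoue surfaces.} Let $\beta=\frac12(\im z)^{-2}P(dz)$ be the area form of $g_\HH$, and take $\mu=(\im z)^{-m}dV_{\rm eucl}$. Then $\kappa=-m/2$.
\end{enumerate}

Any Hermitian metric satisfies $\rho(\omega)=\kappa\beta-\ii\partial\db\log(\omega^2/\mu)$. Therefore
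\begin{equation}\label{degree}
\rho(\omega)\cdot\sigma=\kappa\,\beta\cdot\sigma\qquad\text{whenever }\partial\db\sigma=0 .
\end{equation}
For a pluriclosed metric $\sigma$ we set
\[
F(\sigma):=P(\tau_\sigma)\cdot\sigma-\kappa\,\beta\cdot\sigma\ \geq\ -\kappa\,\beta\cdot\sigma .
\]
By Corollary \ref{square}, $F(\sigma)=-K(\sigma)\cdot\sigma$. Up to sign and volume normalization, this is the functional from which the flow is derived in \cite{ST2}.

\begin{lemma}\label{sigma}
In cases (a)--(c) the metrics $\sigma_\epsilon:=\beta+\epsilon P(\eta)$, $\epsilon>0$, are pluriclosed. There are constants $A\geq0$ and $B>0$ such that
\[
\beta\cdot\sigma_\epsilon=B\epsilon,\qquad F(\sigma_\epsilon)=A\epsilon^2-\kappa B\epsilon .
\]
\end{lemma}

\begin{proof}
As $d\eta=f\beta$ has type $(1,1)$, we get $\partial\sigma_\epsilon=-\ii\epsilon\,\eta\wedge d\bar\eta=-\ii\epsilon\bar f\,\eta\wedge\sigma_\epsilon$. This form is closed, because $d\eta\wedge d\bar\eta=|f|^2\beta^2=0$. So $\sigma_\epsilon$ is pluriclosed and $\tau_{\sigma_\epsilon}=-\ii\epsilon\bar f\eta$. The formulas follow with $A=P(\bar f\eta)\cdot\beta$ and $B=P(\eta)\cdot\beta$.
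\end{proof}

\section{HCF on locally homogeneous surfaces}\label{main}

Until the final proof, $X$ is a standard surface and $\omega(t)$, $t\in[0,T_*)$, is the maximal solution to the HCF starting from a locally homogeneous metric $\omega_0$. We do not assume that the forms of Section \ref{test} are invariant. We write $V(t)=\frac12\,\omega(t)\cdot\omega(t)$ for the volume, and $L$ for constants independent of $t$.

Each $\omega(t)$ is invariant, hence pluriclosed. By Corollary \ref{square} and \eqref{degree}, every pluriclosed metric $\sigma$ satisfies
\[
\dot\omega\cdot\sigma=F(\sigma)-P(\tau_\omega-\tau_\sigma)\cdot\sigma .
\]
Dropping the last term and integrating, we obtain
\begin{equation}\label{upper}
0<\omega(t)\cdot\sigma\leq\omega_0\cdot\sigma+tF(\sigma).
\end{equation}
Choosing instead $\sigma=\omega(t)$ at time $t$, we obtain
\begin{equation}\label{volume}
\dot V=F(\omega)\geq-\kappa\,\beta\cdot\omega .
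\end{equation}

\subsection{Long-time existence}

\begin{prop}\label{exist}
We have $\omega(t)\leq L(1+t)\,\omega_0$. If $T_*<\infty$, then $V(t)\to0$ as $t\to T_*$. If $\kappa\leq0$, then $T_*=\infty$.
\end{prop}

\begin{proof}
The bound follows from \eqref{upper} with $\sigma=\omega_0$ and from \eqref{trace}. Suppose that $T_*<\infty$. For each $\delta>0$, the invariant metrics that are at most $L(1+T_*)\,\omega_0$ and have volume at least $\delta$ form a compact subset of $W_+$, by \eqref{sign}. A maximal integral curve with finite lifetime eventually stays outside any compact set, so $V(t)\to0$. If $\kappa\leq0$ this is impossible, since $\dot V\geq0$ by \eqref{volume}.
\end{proof}

\subsection{Hopf surfaces}

\begin{prop}\label{hopf}
If $\kappa>0$, then $T_*<\infty$.
\end{prop}

\begin{proof}
By Lemma \ref{sigma}, $F(\sigma_\epsilon)<0$ for small $\epsilon$. Then \eqref{upper} gives $T_*\leq\omega_0\cdot\sigma_\epsilon/|F(\sigma_\epsilon)|$.
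\end{proof}

\subsection{Hyperelliptic and Kodaira surfaces}

\begin{prop}\label{flat}
If $\kappa=0$, then $\omega(t)\leq L\sqrt t\,\omega_0$ for $t\geq1$.
\end{prop}

\begin{proof}
For $0<\epsilon\leq1$ we have $\epsilon\sigma_1\leq\sigma_\epsilon\leq\sigma_1$. So \eqref{upper} and Lemma \ref{sigma} give
\[
\epsilon\,\omega(t)\cdot\sigma_1\leq\omega_0\cdot\sigma_1+A\epsilon^2t .
\]
Take $\epsilon=t^{-1/2}$ and apply \eqref{trace}.
\end{proof}

\subsection{Non-K\"ahler properly elliptic surfaces and Inoue surfaces}

These are the cases with $\kappa<0$. In both, $\beta$ lifts to the area form of $g_\HH$ on the universal cover $\HH\times\C$.

\begin{lemma}\label{betainv}
If $\kappa<0$, then $\beta$ is invariant.
\end{lemma}

\begin{proof}
The form $\rho=\rho(\omega_0)$ is closed and invariant. Taking $\sigma=\beta,\rho,\omega_0$ in turn in \eqref{degree} gives
\[
\rho\cdot\beta=0,\qquad\rho\cdot\rho=0,\qquad\rho\cdot\omega_0<0 .
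\]
By \eqref{sign}, the last two relations show that $-\rho$ is everywhere semipositive of rank one. The first one then gives $-\rho=u\beta$ for a positive function $u$ on $X$. Since $du\wedge\beta=0$, the lift of $u$ to $\HH\times\C$ depends only on $z$.

A local holomorphic isometry of $\omega_0$ preserves $\rho$, and hence the foliation $\{z={\rm const}\}$ tangent to its kernel. It therefore induces a local isometry of $(\HH,u\,g_\HH)$. By transitivity, $u\,g_\HH$ has constant curvature. It is also complete, because $u\geq\min_Xu>0$. The only complete conformal metrics of constant curvature on $\HH$ are the constant multiples of $g_\HH$. So $u$ is constant and $\beta=-\rho/u$ is invariant.
\end{proof}

Now define
\[
c:=\inf\Big\{\frac{F(\sigma)}{\beta\cdot\sigma}\ :\ \sigma\text{ a pluriclosed metric on }X\Big\}\ \geq\ -\kappa>0 .
\]
In the properly elliptic case $c=-\kappa=1$, as one sees by letting $\epsilon\to0$ in Lemma \ref{sigma}.

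\begin{prop}\label{neg}
If $\kappa<0$, then $t^{-1}\omega(t)\geq c\beta$ for all $t>0$, and $t^{-1}\omega(t)\to c\beta$ uniformly as $t\to\infty$.
\end{prop}

\begin{proof}
Put $y(t):=\omega(t)\cdot\beta>0$. Corollary \ref{square} with $\sigma=\beta$ and $\xi=0$, together with \eqref{degree}, gives $\dot y=-P(\tau_\omega)\cdot\beta\leq0$. Hence, by \eqref{volume},
\[
\frac{d}{dt}\Big(\frac Vy\Big)\geq\frac{\dot V}{y}=\frac{F(\omega)}{\beta\cdot\omega}\geq c ,
\]
and so $V>cty$. For $0\leq s\leq ct$, the form $(\omega-s\beta)^2$ is invariant by Lemma \ref{betainv} and has integral $2(V-sy)>0$. By \eqref{sign} it vanishes nowhere. Thus $\omega-s\beta$ stays positive definite as $s$ goes from $0$ to $ct$, which proves the first claim.

By Proposition \ref{exist}, $t^{-1}\omega(t)$ stays bounded in the finite dimensional space $W$ as $t\to\infty$. Let $\alpha\geq c\beta$ be any limit point. Since $y$ is bounded, $\alpha\cdot\beta=0$. Hence $\alpha=c'\beta$, where $c'\geq c$ is constant by invariance. Dividing \eqref{upper} by $t$ and passing to the limit gives $c'\,\beta\cdot\sigma\leq F(\sigma)$ for every pluriclosed metric $\sigma$. So $c'\leq c$, and $\alpha=c\beta$.
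\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} and Theorem \ref{thmB}]
By Theorem \ref{Wall}, $X$ has a standard finite cover, on which the pull-back of $g_0$ is locally homogeneous. The solution on the cover is invariant, so it descends to $X$. Thus the two flows have the same maximal time, and the estimates above hold on $X$.

We have $\kappa>0$ exactly when $X$ is a Hopf surface. Theorem \ref{thmA} therefore follows from Proposition \ref{exist} and Proposition \ref{hopf}.

In Theorem \ref{thmB} we may replace $(1+t)^{-1}$ by $t^{-1}$, since their ratio tends to $1$. In case (i), Proposition \ref{flat} shows that the diameter of $(X,t^{-1}g(t))$ tends to zero. In cases (ii) and (iii), Proposition \ref{neg} and Lemma \ref{GH} show that the limit is $X/d_\infty$, where $g_\infty$ lifts to $c\,g_\HH$ on $\HH\times\C$. Lifting paths to $\HH\times\C$, where motion along $\C$ contributes no length, we find
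\[
d_\infty\big([z,w],[z',w']\big)=\sqrt c\,\inf_{\gamma\in\Gamma_0}d_\HH(z,\gamma z').
\]
In case (ii) we have $c=1$, so $X/d_\infty=\Gamma_0\backslash(\HH,g_\HH)=(C,g_{\rm KE})$.

In case (iii) the translations in $\Gamma_0$ form a non-zero subgroup of $\R$ that is stable under multiplication by $\lambda^{-1}$, and is therefore dense. The infimum above is then the hyperbolic distance from $z$ to the union of the horizontal lines through the points $\lambda^nz'$, namely
\[
\min_{n\in\Z}\big|\log\im z-\log\im z'-n\log\lambda\big| .
\]
Hence $X/d_\infty$ is a circle of length $\sqrt c\,\log\lambda$.
\end{proof}

\end{document}
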